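\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bF}{\mathbb F}
\newcommand{\bM}{\mathbb M}\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
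\DeclareMathOperator{\Nr}{Nr}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ord}{ord}

\title{Intersections of Hecke correspondences and class number relations in arbitrary rank and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a central simple algebra of dimension $r^2$ over a global function field, split at a fixed place. We express the intersection numbers of Hecke correspondences on the modular varieties of $\cD$-elliptic sheaves through modified Hurwitz class numbers, for every $r$, every characteristic and every order of $D$. \"Ulkem and Wei had done so for maximal orders of division algebras, with $r$ a prime other than the characteristic. For Drinfeld modular varieties over a polynomial ring we also find the divisor-sum side of the Kronecker--Hurwitz relation in every rank. For maximal orders of division algebras we show that the intersection numbers are Fourier coefficients of a harmonic automorphic form on $\GL_r$.
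\end{abstract}

\section{Introduction}

The relation of Kronecker \cite{Kr} and Hurwitz \cite{Hur} says that, for a positive integer $n$ which is not a square,
\[
\sum_{t^2<4n}H(4n-t^2)=\sum_{d_1d_2=n}\max(d_1,d_2).
\]
Both sides equal the intersection number of the diagonal with the $n$-th Hecke correspondence on the square of the affine modular curve. Once the cusps are included, this number becomes a Fourier coefficient of the Eisenstein series of weight two. The same link between intersections, class numbers and modular forms underlies the theorem of Hirzebruch and Zagier \cite{HZ}.

Over rational function fields, the rank two relation is due to J.-K.~Yu \cite{Yu} and to Wang and J.~Yu \cite{WgY}, and Guo and Wei \cite{GW} proved a theorem of Hirzebruch--Zagier type. In higher rank, Chen \cite{Ch} has studied Drinfeld modules with a self-isogeny by means of modular polynomials. The work closest to ours is that of \"Ulkem and Wei \cite{UW}. They express the intersection numbers on the modular varieties of $\cD$-elliptic sheaves through class numbers when $\cD$ is a maximal order of a division algebra whose degree $r$ is a prime different from the characteristic. In that case every correspondence other than the diagonal meets the diagonal transversally on a finite cover. We remove all of these hypotheses, and then supply the divisor sum and the automorphic form.

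Let $k$ be a global function field with constant field $\bF_q$, and let $A$ be the ring of functions regular outside a place $\infty$. Let $D\cong\bM_n(\Delta)$ be a central simple $k$-algebra of dimension $r^2$ which is split at $\infty$, where $\Delta$ is a division algebra. Any $A$-order $O_D$ of $D$ defines a coarse modular variety $X$ of dimension $r-1$. On $X\times X$ we have the diagonal $\cZ$ and a Hecke cycle $\cZ_\fa$ for each nonzero ideal $\fa$ of $A$.

\begin{theorem}\label{thm:A}
Let $r$, the characteristic of $k$, and the order $O_D$ be arbitrary. Whenever the supports of $\cZ$ and $\cZ_\fa$ meet in a projective scheme, we have
\[
i(\cZ\cdot\cZ_\fa)=\frac{r}{q-1}\sum_f H^D(f),
\]
where:
\begin{itemize}
\item $f\in A[x]$ runs through the monic polynomials of degree $r$ with $f(0)A=\fa$ of the form $f=P^m$, with $P\in A[x]$ irreducible over $k_\infty$ and possibly inseparable;
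\item $H^D(f)$ is the modified Hurwitz class number of Definition~\ref{def:H}. It is an explicit product of a class number, values of the zeta function of $k[x]/(P)$ at $-1,\dots,1-m$, and local embedding numbers.
\end{itemize}
The projectivity holds for every $\fa$ if $D$ is a division algebra. In general it holds if $\fa$ is not the $j$-th power of a principal ideal for any divisor $j>1$ of $n$.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 1.1]{UW} only $m=1$ and $m=r$ occur, and these give the two sums of that theorem. Projectivity is what gives the intersection class a degree. It plays the role of the non-square condition in the classical statement. We do not consider intersections on compactifications.
\end{remark}

Call a monic $f\in A[x]$ with $f(0)\ne0$ \emph{admissible} if each of its irreducible factors over $k$ remains irreducible over $k_\infty$. Let $\omega(f)$ be the number of distinct such factors. Call $f$ \emph{pure} if all its roots have the same absolute value at $\infty$. Write $\cP_r(\fa)$ for the set of admissible $f$ of degree $r$ with $f(0)A=\fa$.

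\begin{theorem}\label{thm:B}
Let $A=\bF_q[\theta]$ and $O_D=\bM_r(A)$ with $r\geq2$, and write $H=H^D$. For every monic $a\in A$,
\begin{align}
\sum_{f\in\cP_r(aA)}(-1)^{\omega(f)}H(f)&=0,\label{eq:B1}\\
\frac1{q-1}\sum_{\substack{f\in\cP_r(aA)\\ f\ \mathrm{pure}}}(-1)^{\omega(f)-1}H(f)
&=\sum_{\substack{d_1\cdots d_r=a\\ |d_1\cdots d_j|>|a|^{j/r}\ (0<j<r)}}\ \prod_{i=1}^r|d_i|^{r-i}.\label{eq:B2}
\end{align}
Here the $d_i$ are monic and $|d|=q^{\deg d}$. Suppose further that $a$ has no divisor of degree $j\deg(a)/r$ with $0<j<r$, as happens when $\deg a$ is prime to $r$. Then, with indices read modulo $r$,
\begin{equation}\label{eq:B3}
i(\cZ\cdot\cZ_{aA})=\frac r{q-1}\sum_{\substack{f\in\cP_r(aA)\\ \omega(f)=1}}H(f)
=\sum_{d_1\cdots d_r=a}\ \max_{j\in\bZ/r\bZ}\ \prod_{i=1}^r|d_{i+j}|^{r-i}.
\end{equation}
\end{theorem}

For $r=2$ the last sum is $\sum\max(|d_1|,|d_2|)$. For $r=4$ and $a=\theta^3$ it is $4(q^9+q^8+2q^7+q^6)$. For irreducible $a$ it is $r|a|^{r-1}$, in agreement with the count of Drinfeld modules over $A/aA$ by isogeny classes (cf.\ \cite[Chapter 3]{La}).

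The closing remark of \cite[\S9]{UW} explains that for $r=2$, in odd characteristic, the intersection numbers and a volume are the Fourier coefficients of a harmonic theta series. It predicts that this phenomenon persists for $r>2$. We prove it in the following form.

\begin{theorem}\label{thm:C}
{\rm(Theorem~\ref{thm:mod})} Let $D$ be a division algebra, $O_D$ a maximal order, and $r\ge2$. There is a harmonic automorphic form on $\GL_r(\bA)$, unramified at the finite places where $D$ splits, whose normalized $a$-th Fourier coefficient is $i(\cZ\cdot\cZ_{aA})$ for $0\neq a\in A$ and the volume quantity $rH^D(0)$ for $a=0$.
\end{theorem}

\subsection{Outline of the proofs}

As in \cite{UW}, we pass to a smooth cover of $X$ and use its rigid-analytic uniformization. Over $\bC_\infty$ the intersection may now have components of intermediate dimension, and these may be non-reduced. We therefore work over the imperfect field $k_\infty$. There the fixed locus of an element with characteristic polynomial $P^m$ is regular: it is Drinfeld's space of dimension $m-1$ over $k_\infty[x]/(P)$. We show that the excess bundle has the same Chern classes as the tangent bundle over that field. Kurihara's proportionality theorem, used in \cite{UW} for the diagonal, then evaluates every component.

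Theorem~\ref{thm:B} comes from a Lefschetz formula on the quotient of the Bruhat--Tits building. For a polynomial ring this quotient is a Weyl chamber, so the Lefschetz number vanishes. Separating the roots of $f$ by their absolute values turns this vanishing into a divisor sum. For Theorem~\ref{thm:C} we decompose the same Lefschetz number spectrally. The top homology gives cusp forms through the Jacquet--Langlands correspondence, and the homology in degree zero gives an Eisenstein series.

\begin{remark}
The Lefschetz formula of Section~\ref{sec:Lef} is modelled on the formulas of Brown \cite{Bro} and Goresky--MacPherson \cite{GM}. Its proof uses the reduction theory of Harder, Stuhler and Quillen--Grayson \cite{Ha,St,Gr}. For division algebras it amounts to the trace formula for the Euler--Poincar\'e function of Kottwitz \cite{Ko}, treated in positive characteristic by Laumon \cite[Chapter 5]{La}. Section~\ref{sec:CR} borrows the convex minorant decomposition of a path from Spitzer \cite{Sp} and the cycle lemma from Dvoretzky and Motzkin \cite{DM}.
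\end{remark}

\subsection{Content}

Sections~\ref{sec:Not} and \ref{sec:Mod} set up the notation and the cycles. Section~\ref{sec:Exc} computes the excess intersections and proves Theorem~\ref{thm:A}. Section~\ref{sec:Lef} proves the Lefschetz formula, from which Sections~\ref{sec:CR} and \ref{sec:Gen} deduce Theorems~\ref{thm:B} and \ref{thm:C}. The class numbers are defined in Appendix~\ref{sec:App}, which uses only Section~\ref{sec:Not}.

\section{Notation}\label{sec:Not}

For a place $v$ of $k$ we write $k_v$, $\cO_v$, $q_v$ and $|\cdot|_v$ for the completion, its valuation ring, the size of its residue field and the normalized absolute value. Put $|\cdot|=|\cdot|_\infty$ and $|\fa|=\#(A/\fa)$. The adeles and finite adeles are $\bA$ and $\bA_f$, and $\bC_\infty$ is a completed algebraic closure of $k_\infty$. We identify $D_\infty$ with $\operatorname{End}(V)$, where $V=k_\infty^r$, and let $\cB$ be the building of $\PGL(V)$. Put
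\[
\cK=\widehat O_D^{\,*},\qquad
\cH_\fa=\{g\in\widehat O_D\cap D^*(\bA_f)\mid \Nr(g)\widehat A=\fa\widehat A\}.
\]
The set $\cH_\fa$ is compact. For an open normal subgroup $\cU$ of $\cK$, let
\[
\cE_\fa(\cU)=\{(\gamma,b\cU)\in D^*\times D^*(\bA_f)/\cU\mid b^{-1}\gamma b\in\cH_\fa\}.
\]
The group $D^*$ acts on it by $\gamma_0(\gamma,b\cU)=(\gamma_0\gamma\gamma_0^{-1},\gamma_0b\cU)$. The stabilizer of a pair is $\Gamma_{\gamma,b\cU}=D_\gamma^*\cap b\cU b^{-1}$, where $D_\gamma$ is the centralizer of $\gamma$.

A finite extension $K/k$, separable or not, is \emph{imaginary} if $K_\infty=K\otimes_kk_\infty$ is a field. As $k_\infty/k$ is separable, this means that $K$ has one place above $\infty$. The units of the integral closure $O_K$ of $A$ are then constants. We call $\gamma\in D^*$ \emph{imaginary} if $k[\gamma]$ is an imaginary field, and \emph{admissible} if $k[\gamma]$ is a product of imaginary fields $K_1,\dots,K_s$. We then put $\omega(\gamma)=s$. The roots of an irreducible polynomial over $k_\infty$ have equal absolute values. Hence all roots of any $f\in\cP_r(\fa)$ have absolute value at most $|\fa|$, and $\cP_r(\fa)$ is finite.

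For admissible $\gamma$ we have $D_\gamma=\prod B_i$, with $B_i$ central simple over $K_i$ and split at infinity. Let $\Gamma\subset D_\gamma^*$ be commensurable with the unit group of an order. It acts with finite stabilizers on the product of the buildings of the $B_{i,\infty}^*$. Put
\[
\chi(\Gamma)=\sum_{\sigma\bmod\Gamma}\frac{(-1)^{\dim\sigma}}{\#\Gamma_\sigma},
\]
where $\sigma$ runs through the cells and $\Gamma_\sigma$ is the setwise stabilizer. The sum converges absolutely because $\Gamma$ has finite covolume. It is multiplicative in products, and $\chi(\Gamma')=[\Gamma:\Gamma']\chi(\Gamma)$ for subgroups of finite index.

\section{Modular varieties and Hecke correspondences}\label{sec:Mod}

\subsection{The cycles}

Let $\Omega_r$ be Drinfeld's symmetric space, viewed as a rigid space over $k_\infty$. It classifies the invertible quotients $\lambda\colon V^\vee\otimes R\to L$ which are injective on $V^\vee$ at every point. For $\cU$ as above put
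\begin{align*}
X_\cU&=D^*\backslash\big(\Omega_r\times D^*(\bA_f)/\cU\big),\\
Y_\cU&=D^*\backslash\big(\Omega_r\times\{(b_1\cU,b_2\cU)\mid b_2^{-1}b_1\in\cH_\fa\}\big).
\end{align*}
The two projections give a finite map $\pi\colon Y_\cU\to X_\cU\times X_\cU$. Over $\bC_\infty$ these spaces are the quasi-projective modular varieties of $\cD$-elliptic sheaves and their Hecke correspondences \cite{Dr,LRS,BS}. We set $X=X_\cK$ and $\cZ_\fa=\pi_*[Y_\cK]$. Splitting $\cH_\fa$ into double cosets recovers the definition in \cite[\S4.2]{UW}.

Fix a nonzero proper ideal $\fn$ of $A$. From now on $\cU=\{\kappa\in\cK\mid\kappa\equiv1\bmod\fn\}$.

\begin{lemma}\label{lem:neat}
Let $\gamma\in D^*\cap b\cU b^{-1}$ be such that $k[\gamma]$ is a field. If $\gamma$ is imaginary or of finite order, then $\gamma=1$.
\end{lemma}

\begin{proof}
In both cases $\gamma$ is a constant of $k[\gamma]$, so $\gamma-1$ is zero or a root of unity. The ideal $\fn b\widehat O_Db^{-1}$ contains $\gamma-1$ and contains no root of unity.
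\end{proof}

Only imaginary elements have fixed points on $\Omega_r$ (Lemma~\ref{lem:fix} below). So $D^*$ acts freely on $\Omega_r\times D^*(\bA_f)/\cU$, the space $X_\cU$ is smooth, and both projections $Y_\cU\to X_\cU$ are \'etale.

\subsection{Projection formula}

Let $F\subset Y_\cU$ be the scheme-theoretic inverse image of the diagonal, and suppose that it is proper. Let $\iota$ be the degree of the refined intersection of $Y_\cU$ with the diagonal \cite[Chapter 6]{Ful}. By Riemann--Roch,
\[
\iota=\sum_j(-1)^j\chi\big(F,\mathcal{T}or_j^{X_\cU\times X_\cU}(\cO_{Y_\cU},\cO_{\rm diag})\big).
\]
By GAGA and flat base change, this may be computed on the rigid spaces over $k_\infty$.

As in \cite[\S\S5--6]{UW}, intersections on $X\times X$ are taken in the sense of Briney \cite{Bri}. We have $X=X_\cU/G$, where $G=\cK/\bF_q^*\cU$ acts generically freely. Let $p\colon X_\cU^2\to X^2$ be the quotient map. The group $(\cK/\cU)^2$ acts on $Y_\cU$ with quotient $Y_\cK$, and its generic stabilizer is the diagonal $\bF_q^*$. So the $G^2$-invariant cycle $\pi_*[Y_\cU]$ pushes forward to $(q-1)(\#G)^2\cZ_\fa$, and therefore equals $(q-1)p^*\cZ_\fa$. The diagonal of $X_\cU$ pushes forward to $\#G\cdot\cZ$. The projection formula now gives
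\begin{equation}\label{eq:proj}
i(\cZ\cdot\cZ_\fa)=\frac{\iota}{[\cK:\cU]}.
\end{equation}

\section{Excess intersection}\label{sec:Exc}

\subsection{The components}

\begin{lemma}\label{lem:fix}
The fixed subspace $\Omega_r^\gamma$ of $\gamma\in D^*$ is empty unless $\gamma$ is imaginary. If $K=k[\gamma]$ is imaginary of degree $r/m$, then $\Omega_r^\gamma$, with its scheme structure, is Drinfeld's space $\Omega_{m,K_\infty}$ over $K_\infty$, regarded as a rigid space over $k_\infty$. This identification is $D_\gamma^*$-equivariant.
\end{lemma}

\begin{proof}
An $R$-valued point $\lambda$ is fixed exactly when $\lambda\circ\gamma^\vee=t\lambda$ for some $t\in R$, which is then unique. In that case $\gamma\mapsto t$ defines a homomorphism $k_\infty[\gamma]\to R$ for which $\lambda$ is linear. If $R$ is a field, the injectivity of $\lambda$ on $V^\vee$ makes this homomorphism injective. Thus $k_\infty[\gamma]=k[\gamma]\otimes_kk_\infty$ is a field.

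For imaginary $\gamma$, a fixed point is therefore the same as a $K_\infty$-algebra structure on $R$ together with an invertible quotient of $V^\vee\otimes_{K_\infty}R$ which is pointwise injective on $V^\vee\cong K_\infty^m$. This is the functor of $\Omega_{m,K_\infty}$.
\end{proof}

\begin{proposition}\label{prop:comp}
We have a finite decomposition
\[
F=\coprod_{\substack{(\gamma,b\cU)\in D^*\backslash\cE_\fa(\cU)\\ \gamma\ \mathrm{imaginary}}}F_{\gamma,b},
\qquad F_{\gamma,b}=\Gamma_{\gamma,b\cU}\backslash\Omega_r^\gamma .
\]
The space $F_{\gamma,b}$ is proper if and only if $D_\gamma$ is a division algebra. If it is not proper, then $\fa$ is the $j$-th power of a principal ideal for some divisor $j>1$ of $n$.
\end{proposition}

\begin{proof}
The map $\Omega_r\times D^*(\bA_f)/\cU\to X_\cU$ is an \'etale $D^*$-torsor. So the pullback of $F$ to the copy of $\Omega_r$ indexed by $(b_1\cU,b\cU)$ is the disjoint union of the $\Omega_r^\gamma$ with $b_1\cU=\gamma b\cU$. The condition $b^{-1}b_1\in\cH_\fa$ becomes $b^{-1}\gamma b\in\cH_\fa$. Dividing by $D^*$ gives the decomposition, which is finite by Proposition~\ref{prop:mass}.

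The quotient $F_{\gamma,b}$ is proper exactly when $\Gamma_{\gamma,b\cU}$ is cocompact in $\PGL_m(K_\infty)$, that is, when $D_\gamma$ is a division algebra. Suppose instead that $D_\gamma\cong\bM_j(B)$ with $j>1$, and let $e$ be the first diagonal matrix unit. Then $D\cong\bM_j(eDe)$, so $j\mid n$, and $\Nr(\gamma)=\Nr_{eDe}(e\gamma)^j$.
\end{proof}

\subsection{The contribution of a component}

We use the following theorem of Mustafin \cite{Mu} and Kurihara \cite[Theorem 2.2.8]{Ku}. If $E$ is a non-archimedean local field and $\Gamma\subset\PGL_m(E)$ is discrete, cocompact and torsion free, then $\Gamma\backslash\Omega_{m,E}$ is a smooth projective $E$-variety. Its top Chern number is $m$ times the Euler characteristic of the quotient of the building by $\Gamma$.

\begin{proposition}\label{prop:exc}
Each proper component $F_{\gamma,b}$ contributes $r\,\chi(\Gamma_{\gamma,b\cU})$ to $\iota$.
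\end{proposition}

\begin{proof}
Write $Z=F_{\gamma,b}$, $Y=Y_\cU$, $\Gamma=\Gamma_{\gamma,b\cU}$ and $E=K_\infty=k_\infty[t]/(P)$. By Lemma~\ref{lem:neat}, $\Gamma$ is torsion free. It acts on the building with finite stabilizers, so it embeds in $\PGL_m(E)$. Thus $Z$ is smooth and projective over $E$. In particular $Z$ is regular, and $Z\hookrightarrow Y$ is a regular immersion of codimension $r-m$. Let $I$ be its ideal.

The conormal bundle of the diagonal pulls back to $\Omega^1_{Y/k_\infty}|_Z$. The excess bundle $\cN$, of rank $m-1$, is defined by
\[
0\to\cN\to\Omega^1_{Y/k_\infty}|_Z\to I/I^2\to0 .
\]
The Koszul complex of the diagonal gives $\mathcal{T}or_j=\bigwedge^j\cN$ on $Z$.

The function $t$ on $Z$ embeds $Z$ in $Y\times\mathbf A^1$. We compute the class of its conormal bundle in $K_0(Z)$ in two ways. In the chain $Z\subset Z\times\mathbf A^1\subset Y\times\mathbf A^1$, the first step is the graph of a function, so the class is $1+[I/I^2]$. In the chain $Z\subset Y_E\subset Y\times\mathbf A^1$, the first step is an immersion of smooth $E$-spaces and the second is the principal divisor $P(t)=0$. So the class is also $[\Omega^1_{Y/k_\infty}|_Z]-[\Omega^1_{Z/E}]+1$. Comparing, we get
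\[
[\cN]=[\Omega^1_{Z/E}].
\]
No separability of $P$ has been used. By Hirzebruch--Riemann--Roch over $E$ and \cite[Example 3.2.5]{Ful}, the Euler characteristic of $\sum(-1)^j\bigwedge^j\cN$ over $E$ is
\[
\deg c_{m-1}(\cN^\vee)=\deg c_{m-1}(T_{Z/E})=m\chi(\Gamma).
\]
Dimensions over $k_\infty$ are larger by the factor $[E:k_\infty]=r/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The scheme $F$ is finite and surjective over the intersection of the two supports. So Proposition~\ref{prop:comp} gives the assertions on projectivity. Above a pair $(\gamma,b\cK)$ lie $[\cK:\cU]$ elements of $\cE_\fa(\cU)$, permuted by $\Gamma_{\gamma,b\cK}$. The sum over the orbits of the Euler characteristics of their stabilizers is $[\cK:\cU]\chi(\Gamma_{\gamma,b\cK})$. Hence \eqref{eq:proj} and Proposition~\ref{prop:exc} give
\[
i(\cZ\cdot\cZ_\fa)=r\sum_{\substack{(\gamma,b\cK)\in D^*\backslash\cE_\fa(\cK)\\ \gamma\ \mathrm{imaginary}}}\chi(\Gamma_{\gamma,b\cK}).
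\]
Group the terms by the reduced characteristic polynomial of $\gamma$ and apply Proposition~\ref{prop:mass}.
\end{proof}

\section{Hecke correspondences on the building}\label{sec:Lef}

Identify $\cL=D^*(\bA_f)/\cK$ with the set of lattices $M=D\cap b\widehat O_D$. Write $M\to M'$ if $b^{-1}b'\in\cH_\fa$. Then $\cE_\fa(\cK)$ consists of the pairs $(\gamma,M)$ with $M\to\gamma M$. Put $S=D^*\backslash(\cB\times\cL)$. The rule $(\xi,M)\mapsto\sum_{M\to M'}(\xi,M')$ defines an operator $T_\fa$ on the Borel--Moore homology of $S$. All chains in this section have real coefficients. Our goal is the following formula.

\begin{proposition}\label{prop:Lef}
For all $D$, $O_D$ and $\fa$, the spaces $H_j^{\rm BM}(S)$ are finite dimensional, and
\[
\sum_j(-1)^j\tr\big(T_\fa\mid H_j^{\rm BM}(S)\big)=\frac1{q-1}\sum_{f\in\cP_r(\fa)}(-1)^{\omega(f)-1}H^D(f).
\]
\end{proposition}

\subsection{Traces of chain maps}

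Let $u$ be an endomorphism of a bounded complex $C$ of finitely generated projective $\bR\Gamma$-modules. Let $L_\Gamma(u)$ be the coefficient of $1\in\Gamma$ in the alternating sum of its Hattori--Stallings traces. It depends only on the homotopy class of $u$. The number $\chi_\Gamma(C)=L_\Gamma({\rm id})$ depends only on the quasi-isomorphism class of $C$, and we use it for any complex in that class. It is multiplicative in external tensor products, and is multiplied by the index on restriction to a subgroup of finite index.

Suppose $C$ is the chain complex of a simplicial $\Gamma$-pair with finitely many orbits outside the subcomplex, and with finite stabilizers fixing their simplices pointwise. Then
\begin{equation}\label{eq:trace}
L_\Gamma(u)=\sum_{\sigma\bmod\Gamma}(-1)^{\dim\sigma}\frac{\langle u\sigma,\sigma\rangle}{\#\Gamma_\sigma},
\end{equation}
where $\langle u\sigma,\sigma\rangle$ is the coefficient of $\sigma$ in $u\sigma$.

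A piecewise linear map $\phi$ of locally finite simplicial complexes induces a chain map $\phi_\#\sigma=\sum_{\sigma'}(\int_\sigma\phi^*w_{\sigma'})\sigma'$, where $w_{\sigma'}$ is the Whitney form of $\sigma'$ \cite[Chapter IV]{Wh}. It preserves the augmentation and is compatible with simplicial isomorphisms. The chain $\phi_\#\sigma$ lies in the smallest subcomplex containing $\phi(\sigma)$. Integration of Whitney forms is an equivariant quasi-inverse to the inclusion of simplicial chains in piecewise linear singular chains. So for equivariant maps of pairs with finite stabilizers, $\phi_\#$ and $\phi$ agree on the homology of the quotients.

\subsection{Reduction theory}

The points $\xi$ of $\cB$ are the homothety classes of norms on $V$. Put
\[
\dist(\xi,\xi')=\log\sup_{v\ne0}\frac{\|v\|_\xi}{\|v\|_{\xi'}}+\log\sup_{v\ne0}\frac{\|v\|_{\xi'}}{\|v\|_\xi},
\]
and let $c_0$ bound the diameters of the simplices. A norm on $V$ gives one on $D_\infty=V^r$, by taking the maximum over the columns. A lattice $M$ gives norms at the finite places.

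For a right ideal $W$ of $D$, let $\deg W=-\sum_v\log\|w\|_v$, where $w$ generates $\det_kW$ and exterior power norms are used. Put $\mu(W/W')=(\deg W-\deg W')/\dim_k(W/W')$. Only finitely many $W$ have degree above a given bound, and
\[
\deg(W+W')+\deg(W\cap W')\ge\deg W+\deg W'.
\]
Let $\cT$ be the poset of nonzero proper right ideals. The \emph{gap} at $W\in\cT$ is
\[
g_M(\xi,W)=\min_{W'\subsetneq W}\mu(W/W')-\max_{W''\supsetneq W}\mu(W''/W).
\]
It is invariant under the simultaneous action of $D^*$ on $M$, $\xi$ and $W$. For $t\ge0$ define $\xi+tW$ by
\[
\|v\|_{\xi+tW}=\inf_{w\in WV}\max\big(e^{-t}\|w\|_\xi,\|v-w\|_\xi\big).
\]
In an apartment which contains $\xi$ and is adapted to $WV$, this is a translation of length $t$. The flows attached to the members of a chain in $\cT$ therefore commute. We need four standard facts (cf.\ \cite{Ha,St,Gr}).

\begin{itemize}
\item[(R1)] The $W$ with $g_M(\xi,W)>0$ form a chain, the canonical filtration. Their gaps are the drops in slope of the concave hull of the points $(\dim_kW,\deg W)$.
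\item[(R2)] We have $|g_M(\xi,W)-g_M(\xi',W)|\le\dist(\xi,\xi')$. There is also a constant $c>0$ such that $|g_M-g_{M'}|\le c$ whenever $M\to M'$, because $a_0M\subset M'\subset M$ for a fixed nonzero $a_0\in A$.
\item[(R3)] For each $\tau$, the pairs $(\xi,M)$ with all gaps at most $\tau$ have compact image in $S$. Indeed, a short vector $w\in M$ spans a right ideal $wD$ of large slope. So the vertices with bounded gaps give, up to twists at $\infty$, a bounded family of vector bundles on the curve of $k$. Such a family is finite, and each bundle has finitely many module structures.
\item[(R4)] We have $g_M(\xi+tW,W)=g_M(\xi,W)+t$, and $g_M(\xi+tW_1,W)\ge g_M(\xi,W)$ if $W_1$ and $W$ are comparable. Indeed, the flow along $W_1$ raises every slope by an amount in $[0,t]$. The amount is $t$ inside $W_1$ and $0$ inside $D/W_1$.
\end{itemize}

On a simplex of $\cB$, each $\deg W$ is affine, with one of at most $2^r$ linear parts. Thus the gaps are piecewise linear. For $\tau>1+c_0$ put
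\[
U_M^\tau(W)=\{\xi\mid g_M(\xi,W)\ge\tau\},\qquad U_M^\tau=\bigcup_{W\in\cT}U_M^\tau(W),
\]
and let $S^\tau\subset S$ be the image of the $U_M^\tau$. Let $\varphi$ be $0$ on $(-\infty,\tau-1]$, equal to $c$ on $[\tau,\infty)$, and linear in between. Define
\[
\psi_M(\xi)=\xi+\sum_W\varphi\big(g_M(\xi,W)\big)W .
\]
By (R1) and (R2), the $W$ which contribute on a given simplex form a single chain. So $\psi_M$ is piecewise linear. It moves points by at most $nc$ and maps $U_M^\tau(W)$ into $U_M^{\tau+c}(W)$. Scaling $\varphi$ gives a $D^*$-equivariant homotopy to the identity which decreases no positive gap.

The same construction, with any positive number in place of $c$, shows that the inclusions among the $S^\tau$ are homotopy equivalences. By (R3), $H_j^{\rm BM}(S)=H_j(S,S^\tau)$, and this space is finite dimensional.

\subsection{Localization}

Choose first $\beta\in k_\infty^*$ and then $\tau$ such that
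\[
|\beta|\ge|\fa|e^{nc+3c_0},\qquad \tau>1+c+r\log|\beta| .
\]
We drop $\tau$ from the notation $U_M^\tau$. Subdivide $\cB\times\cL$ equivariantly so that all $U_M(W)$ are subcomplexes and stabilizers fix their simplices pointwise.

For $M\to M'$, the map $\psi_M$ sends $(\cB,U_M)$ to $(\cB,U_{M'})$. As a map to $(\cB,U_{M'}^{\tau-c})$ it is homotopic to the identity. Hence $T_\fa$ is induced by the equivariant chain map $(\sigma,M)\mapsto\sum_{M\to M'}(\psi_{M\#}\sigma,M')$. On the finite dimensional chain complex of $(S,S^\tau)$, its diagonal entry at $(\sigma,M)$ is
\[
\frac1{\#\operatorname{Stab}(\sigma,M)}\sum_{\gamma:\,M\to\gamma M}\big\langle(\gamma^{-1}\psi_M)_\#\sigma,\sigma\big\rangle .
\]
So the left side of Proposition~\ref{prop:Lef} is the sum over $(\gamma,M)\in D^*\backslash\cE_\fa(\cK)$ of
\[
\ell(\gamma,M)=\sum_{\substack{\sigma\not\subset U_M\\ \bmod\ \Gamma}}(-1)^{\dim\sigma}\frac{\langle\phi_\#\sigma,\sigma\rangle}{\#\Gamma_\sigma},
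\qquad \phi=\gamma^{-1}\psi_M,\quad\Gamma=\Gamma_{\gamma,M}.
\]

Fix such a pair. Let $\cB_\gamma$ be the set of $\xi$ at which the operator norm $\|\gamma\|_\xi$ is at most $|\beta|$. It is the convex subcomplex spanned by the $\cO_\infty$-lattices stable under $\beta^{-1}\gamma$. It is nonempty if $\gamma$ is admissible, since the eigenvalues of $\gamma$ then have absolute value at most $|\fa|$. From $|\det\gamma|=|\fa|$ and $\dist(\xi,\gamma\xi)=\log(\|\gamma\|_\xi\|\gamma^{-1}\|_\xi)$ we obtain
\begin{equation}\label{eq:disp}
\log\|\gamma\|_\xi-\tfrac1r\log|\fa|\le\dist(\xi,\gamma\xi)\le r\log\|\gamma\|_\xi .
\end{equation}

Put $C_\gamma=C_*(\cB_\gamma,\cB_\gamma\cap U_M)$. This complex is finitely generated over $\Gamma$. Indeed, the stabilizer of $M$ has finitely many orbits of simplices outside $U_M$, and for each simplex only finitely many $\gamma'$ with $\gamma'M\subset M$ have norm at most $|\beta|$ on it.

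For a poset $Q$, let $E(Q)$ be its augmented chain complex, graded so that a chain with $j\ge0$ members has degree $j$.

\begin{lemma}\label{lem:loc}
If $\cB_\gamma$ is empty, then $\ell(\gamma,M)=0$. Otherwise $C_\gamma$ is equivariantly quasi-isomorphic to $E(\cT^\gamma)$, and $\ell(\gamma,M)=\chi_\Gamma(E(\cT^\gamma))$.
\end{lemma}

\begin{proof}
If $\langle\phi_\#\sigma,\sigma\rangle\ne0$, then $\sigma$ is a face of a simplex meeting $\phi(\sigma)$. So $\gamma$ moves each point of $\sigma$ by at most $nc+3c_0$, and $\sigma\subset\cB_\gamma$ by \eqref{eq:disp}. This proves the first claim. Assume now that $\cB_\gamma$ is nonempty.

Let $\xi\in\cB_\gamma$ and $g_M(\xi,W)\ge\tau-1$. By (R2) and \eqref{eq:disp},
\[
g_M(\xi,\gamma W)\ge g_{\gamma M}(\gamma\xi,\gamma W)-c-r\log|\beta|>0 .
\]
By (R1), $W$ and $\gamma W$ are comparable, hence equal. The flow along a $\gamma$-stable ideal does not increase $\|\gamma\|_\xi$. Therefore $\phi$ preserves $\cB_\gamma$.

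For a chain $J$ in $\cT^\gamma$, possibly empty, put $U_J=\cB_\gamma\cap\bigcap_{W\in J}U_M(W)$. The flow along $\sum_{W\in J}W$ preserves $U_J$ and the contractible space $\cB_\gamma$. By (R4) it carries any compact subset of $\cB_\gamma$ into $U_J$. So $U_J$ is nonempty and acyclic. The sets $U_{\{W\}}$ cover $\cB_\gamma\cap U_M$, and they meet only along chains. The Mayer--Vietoris double complex $\bigoplus_JC_*(U_J)$ thus maps quasi-isomorphically to both $C_\gamma$ and $E(\cT^\gamma)$.

For $\xi\in U_J$ and $W\in J$ we have $g_M(\phi\xi,W)=g_{\gamma M}(\psi_M\xi,W)\ge\tau$. So $\phi$ preserves every $U_J$. Both $\phi_\#$ and the identity are then carried by $\sigma\mapsto U_{J(\sigma)}$, where $J(\sigma)=\{W\mid\sigma\subset U_M(W)\}$. The acyclic carrier lemma, with averaging over the finite stabilizers, makes them $\Gamma$-homotopic on $C_\gamma$. Now apply \eqref{eq:trace}.
\end{proof}

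\subsection{The local terms}

\begin{lemma}\label{lem:GB}
If $\Gamma$ has finite index in $O_D^*$, then $\chi_\Gamma(E(\cT))=\chi(\Gamma)$.
\end{lemma}

\begin{proof}
Take $M=O_D$. For all large $\tau$, the preceding proof with $\gamma=1$ identifies $E(\cT)$ with $C_*(\cB,U_M^\tau)$. Hence
\[
\chi_\Gamma(E(\cT))=\sum_{\sigma\bmod\Gamma}\frac{\chi_c(\sigma\smallsetminus U_M^\tau)}{\#\Gamma_\sigma},
\]
where $\sigma$ runs through the open simplices of the undivided building. Each numerator equals $(-1)^{\dim\sigma}$ for large $\tau$. On $\sigma$, the largest degree of a right ideal of given dimension is a maximum of at most $2^r$ affine functions. By (R1), $\sigma\smallsetminus U_M^\tau$ is then a union of cells of an arrangement of boundedly many hyperplanes. So the numerators are bounded independently of $\sigma$ and $\tau$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lef}]
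By Proposition~\ref{prop:mass}, it suffices to show that $\ell(\gamma,M)$ is $(-1)^{\omega(\gamma)-1}\chi(\Gamma)$ for admissible $\gamma$, and zero otherwise. We may assume $\cB_\gamma\neq\emptyset$ and use Lemma~\ref{lem:loc}.

Suppose $k[\gamma]$ has a nonzero nilradical $\mathfrak r$. Then $W_0=\{d\in D\mid\mathfrak rd=0\}$ lies in $\cT^\gamma$ and meets every $W\in\cT^\gamma$ nontrivially. The inclusions $W\supset W\cap W_0\subset W_0$ contract $\cT^\gamma$. So $\ell(\gamma,M)=0$.

Suppose $k[\gamma]$ is a product of fields, not all imaginary. By Dirichlet's theorem, $A[\gamma]$ has a unit $z$ of infinite order. It is central in $\Gamma$ and preserves every $U_J$. By the carrier argument, $z$ is homotopic to the identity on $C_\gamma$. It fixes no simplex, so $\chi_\Gamma(C_\gamma)=L_\Gamma(z)=0$.

Finally, let $\gamma$ be admissible, with $D_\gamma=B_1\times\dots\times B_s$. The $k[\gamma]\otimes D^{\rm op}$-module $D$ is semisimple with endomorphism ring $D_\gamma$. So its lattice of submodules is the product of the lattices of right ideals of the $B_i$. Let $\cT_i$ be their proper parts. Then $\cT^\gamma$ is canonically homeomorphic to the $(s-1)$-fold suspension of the join of the $\cT_i$ \cite[Theorem 5.1]{Wa}. Thus $E(\cT^\gamma)$ is quasi-isomorphic to $\bigotimes_iE(\cT_i)$ shifted by $s-1$. Restrict to a product subgroup of finite index in $\Gamma$, and apply Lemma~\ref{lem:GB} to each $B_i$ over its centre.
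\end{proof}

\section{Class number relation}\label{sec:CR}

Let $A=\bF_q[\theta]$. For admissible $f$ of any degree $r\ge1$, put $h(f)=H(f)/(q-1)$, taken with respect to $\bM_r(A)$. By Proposition~\ref{prop:mass}, $h(f)=\sum_\Lambda\chi(\Aut\Lambda)$. Here $\Lambda$ runs through the isomorphism classes of $A[x]$-modules which are free over $A$, have characteristic polynomial $f$, and become semisimple over $k[x]$.

\begin{lemma}\label{lem:res}
If $f_1$ and $f_2$ are admissible and coprime in $k[x]$, then
\[
h(f_1f_2)=|\Res(f_1,f_2)|\,h(f_1)h(f_2).
\]
\end{lemma}

\begin{proof}
A module $\Lambda$ for $f_1f_2$ is canonically an extension of a module $\Lambda_2$ for $f_2$ by the module $\Lambda_1=\ker f_1$ for $f_1$. The endomorphism $u\mapsto xu-ux$ of $\operatorname{Hom}_A(\Lambda_2,\Lambda_1)$ has determinant $\pm\Res(f_1,f_2)$. So $\operatorname{Hom}_{A[x]}(\Lambda_2,\Lambda_1)=0$, and $\operatorname{Ext}^1_{A[x]}(\Lambda_2,\Lambda_1)$ has $|\Res(f_1,f_2)|$ elements. The modules $\Lambda$ with given $\Lambda_1,\Lambda_2$ correspond to the orbits of $\Aut\Lambda_1\times\Aut\Lambda_2$ on this set, and $\Aut\Lambda$ is the stabilizer. Sum over the orbits.
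\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The space $S=\GL_r(A)\backslash\cB$ is a closed Weyl chamber $[0,\infty)^{r-1}$ \cite{So}. For $r\ge2$ its Borel--Moore homology vanishes, so Proposition~\ref{prop:Lef} gives \eqref{eq:B1}.

Consider formal sums of $1$ and of symbols $[r,a]$, with $r\ge1$ and $a$ monic, under the associative product
\[
[r_1,a_1]\,[r_2,a_2]=|a_1|^{r_2}\,[r_1+r_2,a_1a_2].
\]
The \emph{slope} of $[r,a]$ is $\deg(a)/r$. Let $a_f$ be the monic generator of $f(0)A$, and put
\[
\Phi=1+\sum_{f\ \mathrm{admissible}}(-1)^{\omega(f)}h(f)\,[\deg f,a_f].
\]
We have $h(f)=1/(q-1)$ in degree one. So \eqref{eq:B1} says that $\Phi=1-\sum_d[1,d]$.

Let $\Phi_\mu$ consist of $1$ and the terms of the defining sum with $f$ pure of slope $\mu$. Each admissible polynomial is uniquely a product of pure ones of distinct slopes. If all roots of $f_1$ are larger than those of $f_2$, then $|\Res(f_1,f_2)|=|f_1(0)|^{\deg f_2}$. Lemma~\ref{lem:res} therefore gives $\Phi=\prod_\mu\Phi_\mu$, with the factors in decreasing order of $\mu$. A factorization of this shape is unique, by induction on $r$.

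On the other hand, $\Phi^{-1}$ is the sum over all words $(d_1,\dots,d_r)$, including the empty word, of
\[
[1,d_1]\cdots[1,d_r]=\prod_i|d_i|^{r-i}\cdot[r,d_1\cdots d_r].
\]
Attach to a word the path $j\mapsto\deg(d_1\cdots d_j)$ for $0\le j\le r$. Call a nonempty word \emph{primitive} if its path lies strictly above its chord for $0<j<r$. Let $\Pi_\mu$ be the sum of the terms of the primitive words of slope $\mu$. Cut a path at every vertex lying on its greatest convex minorant. This writes the word, in the only possible way, as a concatenation of primitive words of weakly increasing slopes. Hence $\Phi^{-1}=\prod_\mu(1-\Pi_\mu)^{-1}$ in increasing order of $\mu$. By uniqueness $\Phi_\mu=1-\Pi_\mu$, which is \eqref{eq:B2}.

Now assume the condition on the divisors of $a$. Then $a$ is not a $j$-th power for any divisor $j>1$ of $r$, so Theorem~\ref{thm:A} applies. Every pure $f\in\cP_r(aA)$ is irreducible, so the pure $f$ are exactly those with $\omega(f)=1$.

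For a word with product $a$, the numbers $s_j=\deg(d_1\cdots d_j)-j\deg(a)/r$, for $0\le j<r$, are distinct. Rotating the word by $j$ steps multiplies $\prod|d_i|^{r-i}$ by $q^{-rs_j}$. The rotated word is primitive exactly when $s_j$ is minimal. So exactly one of the $r$ rotations is primitive, and it is the one of largest weight. The last sum in \eqref{eq:B3} is therefore $r$ times the right side of \eqref{eq:B2}.
\end{proof}

\section{The generating series}\label{sec:Gen}

In this section $D$ is a division algebra, $O_D$ is maximal, and $r\ge2$. Let $e_v$ be the index of $D_v$ for finite $v$, and put $e_\infty=r$. Let $\Sigma=\{v\mid e_v>1\}$. Following the notation of \cite{UW}, set
\[
H^D(0):=H^D\big((x-1)^r\big)=\#\Pic(A)\prod_{j=1}^{r-1}\Big(\zeta_k(-j)\prod_{v:\,e_v\nmid j}(1-q_v^j)\Big).
\]

Fix a nontrivial character $\psi$ of $\bA/k$. Let $\eta$ be an idele such that $\eta_v\cO_v$ is the largest fractional ideal on which $\psi_v$ is trivial. Put $\delta=\diag(\eta^{r-1},\dots,\eta,1)$ and $t(y)=\diag(y,1,\dots,1)$. Let $N\subset\GL_r$ be the upper unitriangular group, and put $\psi_a(u)=\psi(au_{12}+u_{23}+\dots+u_{r-1,r})$ for $a\in k$. The Fourier coefficients of an automorphic form $\Theta$ are
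\[
\Theta^*(a,y)=\int_{N(k)\backslash N(\bA)}\Theta\big(u\,t(y)\delta\big)\,\overline{\psi_a(u)}\,du,\qquad y\in k_\infty^*,
\]
with the measure of total mass one. We call $\Theta$ \emph{harmonic} if its $\GL_r(k_\infty)$-translates span a finite sum of copies of the Steinberg representation $\rm St$.

\begin{theorem}\label{thm:mod}
There is a harmonic automorphic form $\Theta$ on $\GL_r(k)\backslash\GL_r(\bA)$, invariant under $\GL_r(\cO_v)$ for $v\notin\Sigma$, such that
\[
\Theta^*(a,y)=|y|^{r-1}\cdot
\begin{cases}
i(\cZ\cdot\cZ_{aA}),&\text{if $0\ne a\in A$ and $|ay|\le1$},\\
rH^D(0),&\text{if $a=0$},\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Here $S$ is compact, and the reduced norm identifies its set of components with $\Pic(A)$. By \cite{Ga,Cas}, $H_j(S)=0$ for $0<j<r-1$. Moreover $H_{r-1}(S,\bC)$ is the sum of the spaces $\pi_f^\cK$ over the automorphic representations $\pi$ of $D^*(\bA)$ with $\pi_\infty\cong\rm St$. Admissible elements of $D$ are imaginary. So Theorem~\ref{thm:A} and Proposition~\ref{prop:Lef} give, for principal $\fa$,
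\begin{equation}\label{eq:spec}
i(\cZ\cdot\cZ_\fa)=r\,\#\Pic(A)\,\#(\cH_\fa/\cK)+(-1)^{r-1}r\sum_\pi\tr(T_\fa\mid\pi_f^\cK).
\end{equation}

We realize each term with the help of the following result \cite[\S\S2, 8, 9]{JPSS}. Let $\Pi_v$ be a representation of $\GL_r(k_v)$ induced from essentially square-integrable representations in Langlands order. Let $L(s,\Pi_v)$ be the product of their $L$-factors. Then the integrals $\int W(t(y))|y|_v^{s-(r-1)/2}d^*y$, for $W$ in the Whittaker model, make up $L(s,\Pi_v)\bC[q_v^{\pm s}]$.

Suppose now that $\sum_{j\ge0}\lambda_v(j)q_v^{-js}$ lies in $L(s-\frac{r-1}2,\Pi_v)\bC[q_v^{\pm s}]$, and put $\lambda_v(j)=0$ for $j<0$. Averaging over $t(\cO_v^*)$ and translating, we find a Whittaker function with
\begin{equation}\label{eq:W}
W_v\big(t(y)\delta_v\big)=|y|_v^{r-1}\lambda_v(\ord_vy).
\end{equation}
If $\Pi_v$ is unramified and the series is the $L$-factor itself, $W_v$ may be taken spherical \cite{CS}. For $\Pi_\infty=\rm St$ we always take $\lambda_\infty(j)=1$ for all $j\geq0$. By the product formula, a form with Whittaker function $\prod_vW_v$ has
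\begin{equation}\label{eq:coef}
\Theta^*(a,y)=|y|^{r-1}\,\mathbf 1_{|ay|\le1}\prod_{v\ne\infty}\lambda_v(\ord_va)\qquad(a\ne0).
\end{equation}

\subsection{The cuspidal part}

Let $\pi$ occur in \eqref{eq:spec}. By the global Jacquet--Langlands correspondence \cite{BR}, it transfers to a discrete automorphic representation $\Pi$ of $\GL_r(\bA)$, compatibly with the local correspondences. The component $\Pi_\infty=\rm St$ is generic, so $\Pi$ is cuspidal \cite{MW1}. Each $\Pi_v$ is thus induced from essentially square-integrable representations, and $\pi_v$ is induced from their transfers. These have the same $L$-factors.

Let $\lambda_v(j)$ be the trace on $\pi_v^{\cK_v}$ of the Hecke operator of the $j$-th power of the prime $v$. Its generating series is a Godement--Jacquet integral \cite{GJ}. So it lies in $L(s-\frac{r-1}2,\Pi_v)\bC[q_v^{\pm s}]$, and equals the $L$-factor for $v\notin\Sigma$. We obtain a harmonic cusp form $\Theta_\pi$ satisfying \eqref{eq:coef}, in which the product is $\tr(T_{aA}\mid\pi_f^\cK)$ for $0\neq a\in A$. By cuspidality, $\Theta_\pi^*(0,y)=0$.

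\subsection{The Eisenstein part}

By Hey's formula for the zeta function of a maximal order, $\#(\cH_\fa/\cK)=\prod_{v\ne\infty}\sigma_v(\ord_v\fa)$, where
\begin{equation}\label{eq:Hey}
\sum_{j\ge0}\sigma_v(j)q_v^{-js}=\prod_{0\le i<r,\ e_v\mid i}(1-q_v^{i-s})^{-1}.
\end{equation}
We use \eqref{eq:Hey} to define $\sigma_\infty$ as well.

\begin{proposition}\label{prop:Eis}
There is a harmonic form $\Theta_0$, unramified outside $\Sigma$, which satisfies \eqref{eq:coef} with $\lambda_v=\sigma_v$ and has $\Theta_0^*(0,y)=|y|^{r-1}H^D(0)/\#\Pic(A)$.
\end{proposition}

\begin{proof}
For $\nu\in\bC^r$, let $I_v(\nu)$ be the normalized induction of $\prod|t_i|_v^{\nu_i}$ from the upper triangular Borel subgroup, with spherical vector $\phi_v^\circ$. Put $\rho=(\frac{r-1}2,\dots,\frac{1-r}2)$. The local intertwining operators $M_v(w,\nu)$ converge near $\rho$. Let $I_v\subset I_v(\rho)$ be the common kernel of the $M_v(s_i,\rho)$, for the simple reflections $s_i$ with $e_v\nmid i$. It is induced in Langlands order from twists of the Steinberg representation of $\GL_{e_v}(k_v)$. In particular $I_\infty=\rm St$, and $L(s-\frac{r-1}2,I_v)$ is \eqref{eq:Hey}.

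Let $w_0$ be the longest Weyl element. Let $N'$ and $w_0'$ be the analogues of $N$ and $w_0$ in the lower right block $\GL_{r-1}$. On $I_v(\rho)$ we have the convergent Jacquet integrals
\[
J_v(\phi)=\int_{N(k_v)}\phi(w_0u\delta_v)\overline{\psi_1(u)}\,du,\qquad
J'_v(\phi)=\int_{N'(k_v)}\phi(w_0'u\delta_v)\overline{\psi_0(u)}\,du,
\]
taken with self-dual measures. By \eqref{eq:W} we can choose $\phi_v\in I_v$, equal to $\phi_v^\circ$ outside $\Sigma$, with
\[
J_v(t(y)\phi_v)=J_v(\phi_v^\circ)\,|y|_v^{r-1}\sigma_v(\ord_vy).
\]
Extend $\phi=\phi_\infty\otimes\phi_f$ to a section whose restriction to $\prod_v\GL_r(\cO_v)$ is independent of $\nu$. Let $\mathbf E(\phi,\nu)$ be its Eisenstein series.

\emph{Holomorphy at $\rho$.} By the Gindikin--Karpelevich formula, the places outside $\Sigma$ give $M_f(w,\nu)\phi_f$ at most simple poles near $\rho$. They lie along the hyperplanes $\nu_i-\nu_{i+1}=1$ with $ws_i<w$. The least common multiple of the finite $e_v$ is $r$, because $D$ is a division algebra. So some finite $v$ has $e_v\nmid i$. The operator $M_v(w,\nu)$ factors through $M_v(s_i,\nu)$, which on $\GL_r(\cO_v)$ depends only on $\nu_i-\nu_{i+1}$. It therefore kills $\phi_v$ along the whole hyperplane. Hence $M_f(w,\nu)\phi_f$ is holomorphic at $\rho$.

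The singularities of an Eisenstein series are those of its cuspidal constant terms \cite[IV.1]{MW2}. So $\mathbf E(\phi'\otimes\phi_f,\nu)$ is holomorphic at $\rho$ for every $\phi'\in I_\infty(\rho)$. Its value at $\rho$ is then $\GL_r(k_\infty)$-equivariant in $\phi'$. Thus
\[
\Theta_0=\mathbf E(\phi,\rho)\Big/\prod_vJ_v(\phi_v^\circ)
\]
is harmonic and satisfies \eqref{eq:coef}. The denominator converges and is nonzero by \cite{CS}.

\emph{The coefficient at $a=0$.} Take the constant term along the parabolic subgroup of type $(1,r-1)$ \cite[II.1.7]{MW2}. It expresses the $\psi_0$-coefficient as a sum of $\GL_{r-1}$-Jacquet integrals of the $M(w,\nu)\phi$, over the minimal coset representatives $w$. These Jacquet integrals are holomorphic near $\rho$. Indeed, the local ones are entire, and the unramified ones contribute inverses of partial zeta values at points $1+\nu_i-\nu_j$ with $i<j$. For $w\ne1$ the operator $M_\infty(w,\rho)$ kills $\rm St$, so $M(w,\rho)\phi=0$. Hence
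\[
\Theta_0^*(0,y)=|y|^{r-1}\prod_v\frac{J_v'(\phi_v^\circ)}{J_v(\phi_v^\circ)}\cdot\prod_{v\in\Sigma}\frac{J_v'(\phi_v)}{J_v'(\phi_v^\circ)} .
\]
The volume of $\prod_v\cO_v$ is $|\eta|_\bA^{-1/2}$. By the Casselman--Shalika formula and the functional equation, the first product is
\[
\prod_{j=1}^{r-1}|\eta|_\bA^{\,j+1/2}\zeta_k(j+1)=\prod_{j=1}^{r-1}\zeta_k(-j).
\]

It remains to compute the second product. By the geometric lemma, the twisted Jacquet module $I_v(\rho)_{N,\psi_0}$ has dimension $r$, and $t(y)$ acts on it by the distinct characters $|y|_v^i$, $0\le i<r$. For $\phi\in I_v(\rho)$, the germ of $J_v(t(y)\phi)$ at $y=0$ depends only on the image of $\delta_v\phi$ in this module. So the germ has the form $\sum_i\ell_i(\phi)|y|_v^i$. Both $\ell_{r-1}$ and $J_v'$ factor through the eigenline of $|y|_v^{r-1}$, and are therefore proportional. Partial fractions in \eqref{eq:Hey} give
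\[
\ell_{r-1}(\phi_v)=J_v(\phi_v^\circ)\prod_{0<j<r,\ e_v\mid j}(1-q_v^j)^{-1}.
\]
The same formula with $e_v$ replaced by $1$ holds for $\phi_v^\circ$. Thus
\[
J_v'(\phi_v)/J_v'(\phi_v^\circ)=\prod_{0<j<r,\ e_v\nmid j}(1-q_v^j),
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
By \eqref{eq:spec}, we may take
\[
\Theta=r\,\#\Pic(A)\,\Theta_0+(-1)^{r-1}r\sum_\pi\Theta_\pi.\qedhere
\]
\end{proof}

\appendix
\section{Optimal embeddings and class numbers}\label{sec:App}

Let $f$ be admissible of degree $r$. If $f$ is not the reduced characteristic polynomial of an admissible element of $D$, put $H^D(f)=0$. Otherwise choose such an element $\gamma$. It is unique up to conjugacy, because $f$ determines the semisimple $k[\gamma]\otimes D^{\rm op}$-module $D$. Write $B=D_\gamma=\prod_iB_i$.

\subsection{Local theory}

For a finite place $v$, let $\cE_v=\{b\in D_v^*\mid b^{-1}\gamma b\in O_{D,v}\}$. For $b\in\cE_v$, the order $R_b=B_v\cap bO_{D,v}b^{-1}$ of $B_v$ is optimally embedded in $bO_{D,v}b^{-1}$. Choose a maximal order $\widetilde R_b\supset R_b$, and put
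\[
\mu_v(f)=\sum_{b\in B_v^*\backslash\cE_v/\cK_v}[\widetilde R_b^*:R_b^*].
\]
The index does not depend on the choice, since maximal orders of $B_v$ are conjugate.

The map $b\mapsto bO_{D,v}$ embeds the double cosets in the set of isomorphism classes of lattices in $D_v$ over the order $\cO_v[\gamma]\otimes O_{D,v}^{\rm op}$. This is an order in a semisimple algebra. Every lattice has bounded index in a lattice over a fixed maximal order containing this order, and the latter lattices are all isomorphic. So the sum is finite. For almost all $v$ the order is maximal and $1\in\cE_v$, and then $\mu_v(f)=1$.

\subsection{Global theory}

Let $B'$ be central simple of degree $m$ over an imaginary field $K$, and split at the infinite place $\infty_K$. Let $d_w$ be its index at a finite place $w$. Put
\[
\mathbf m(B')=\frac{\#\Pic(O_K)}{\#O_K^*}\prod_{j=1}^{m-1}\Big(\zeta_K(-j)\,(1-q_{\infty_K}^j)\prod_{w:\,d_w\nmid j}(1-q_w^j)\Big).
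\]
For a maximal order $R$ of $B'$, the mass formula reads
\begin{equation}\label{eq:mass}
\sum_{b\in B'^*\backslash B'^*(\bA_f)/\widehat R^*}\chi\big(B'^*\cap b\widehat R^*b^{-1}\big)=\mathbf m(B').
\end{equation}
It combines three known facts, as in \cite[\S8.2]{UW}.
\begin{itemize}
\item The Tamagawa number of the adjoint group is $m$ \cite[Theorem 3.2.1]{Weil}.
\item The Euler--Poincar\'e measure gives $\PGL_m(\cO_{\infty_K})$ the mass $\frac1m\prod_{j=1}^{m-1}(1-q_{\infty_K}^j)$ \cite{Se}.
\item The Tamagawa volume of $\widehat R^*/\widehat O_K^*\times\PGL_m(\cO_{\infty_K})$ is the inverse of $\prod_{j=1}^{m-1}\big(\zeta_K(-j)\prod_{d_w\nmid j}(q_w^j-1)\big)$ (cf.\ \cite{WY}).
\end{itemize}
The centre contributes $\#\Pic(O_K)/\#O_K^*$. The number of factors $q_w^j-1$ is even, because the local invariants of $B'$ sum to zero.

\begin{definition}\label{def:H}
The \emph{modified Hurwitz class number} of $f$, with respect to $O_D$, is
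\[
H^D(f)=(q-1)\prod_i\mathbf m(B_i)\prod_{v\ne\infty}\mu_v(f).
\]
\end{definition}

\begin{proposition}\label{prop:mass}
Let $f\in\cP_r(\fa)$. There are finitely many classes $(\gamma,b\cK)$ in $D^*\backslash\cE_\fa(\cK)$ with $\gamma$ admissible of reduced characteristic polynomial $f$. The sum of $\chi(\Gamma_{\gamma,b\cK})$ over these classes is $H^D(f)/(q-1)$.
\end{proposition}

\begin{proof}
With $\gamma$ fixed, the classes form $B^*\backslash(\prod'_v\cE_v)/\cK$. This set maps onto the finite set $\prod_vB_v^*\backslash\cE_v/\cK_v$. The fibre through $b$ is the finite set $B^*\backslash B^*(\bA_f)/\prod_vR_{b_v}^*$. By orbit counting, the sum over this fibre is $\prod_v[\widetilde R_{b_v}^*:R_{b_v}^*]$ times the corresponding sum for a maximal order of $B$. The latter is $\prod_i\mathbf m(B_i)$ by \eqref{eq:mass}.
\end{proof}

For irreducible $f$, the group $\Gamma_{\gamma,b\cK}$ is the finite unit group of an order $R\supset A[\gamma]$. So $H^D(f)$ counts optimal embeddings with the weights $1/\#(R^*/\bF_q^*)$. In the setting of \cite{UW} it is the number denoted there by $H^D(\vec c)$.

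\begin{thebibliography}{JPSS}
\bibitem[BR]{BR} A.~I.~Badulescu and P.~Roche, Global Jacquet--Langlands correspondence for division algebras in characteristic $p$, IMRN (2017), 2172--2206.
\bibitem[BS]{BS} A.~Blum and U.~Stuhler, Drinfeld modules and elliptic sheaves, Lecture Notes in Math.\ 1649 (1997), 110--188.
\bibitem[Bri]{Bri} R.~E.~Briney, Intersection theory on quotients of algebraic varieties, Amer.\ J.\ Math.\ 84 (1962), 217--238.
\bibitem[Bro]{Bro} K.~S.~Brown, Complete Euler characteristics and fixed-point theory, J.\ Pure Appl.\ Algebra 24 (1982), 103--121.
\bibitem[Cas]{Cas} W.~Casselman, On a $p$-adic vanishing theorem of Garland, Bull.\ AMS 80 (1974), 1001--1004.
\bibitem[CS]{CS} W.~Casselman and J.~Shalika, The unramified principal series of $p$-adic groups II, Compositio Math.\ 41 (1980), 207--231.
\bibitem[Ch]{Ch} C.-H.~Chen, CM Drinfeld modules, self-isogenous modular polynomials, and volcano structure, arXiv:2511.21329.
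\bibitem[Dr]{Dr} V.~G.~Drinfeld, Elliptic modules, Math.\ USSR Sb.\ 23 (1974), 561--592.
\bibitem[DM]{DM} A.~Dvoretzky and T.~Motzkin, A problem of arrangements, Duke Math.\ J.\ 14 (1947), 305--313.
\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem[Ga]{Ga} H.~Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, Ann.\ of Math.\ 97 (1973), 375--423.
\bibitem[GJ]{GJ} R.~Godement and H.~Jacquet, \emph{Zeta Functions of Simple Algebras}, Lecture Notes in Math.\ 260, 1972.
\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, The topological trace formula, J.\ Reine Angew.\ Math.\ 560 (2003), 77--150.
\bibitem[Gr]{Gr} D.~Grayson, Finite generation of $K$-groups of a curve over a finite field (after Daniel Quillen), Lecture Notes in Math.\ 966 (1982), 69--90.
\bibitem[GW]{GW} J.-W.~Guo and F.-T.~Wei, On class number relations and intersections over function fields, Doc.\ Math.\ 27 (2022), 1321--1368.
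\bibitem[Ha]{Ha} G.~Harder, Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern, Invent.\ Math.\ 7 (1969), 33--54.
\bibitem[HZ]{HZ} F.~Hirzebruch and D.~Zagier, Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus, Invent.\ Math.\ 36 (1976), 57--113.
\bibitem[Hur]{Hur} A.~Hurwitz, \"Uber Relationen zwischen Klassenanzahlen bin\"arer quadratischer Formen von negativer Determinante, Math.\ Ann.\ 25 (1885), 157--196.
\bibitem[JPSS]{JPSS} H.~Jacquet, I.~Piatetski-Shapiro and J.~Shalika, Rankin--Selberg convolutions, Amer.\ J.\ Math.\ 105 (1983), 367--464.
\bibitem[Ko]{Ko} R.~Kottwitz, Tamagawa numbers, Ann.\ of Math.\ 127 (1988), 629--646.
\bibitem[Kr]{Kr} L.~Kronecker, \"Uber die Anzahl der verschiedenen Klassen quadratischer Formen von negativer Determinante, J.\ Reine Angew.\ Math.\ 57 (1860), 248--255.
\bibitem[Ku]{Ku} A.~Kurihara, Construction of $p$-adic unit balls and the Hirzebruch proportionality, Amer.\ J.\ Math.\ 102 (1980), 565--648.
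\bibitem[La]{La} G.~Laumon, \emph{Cohomology of Drinfeld Modular Varieties, Part I}, Cambridge Univ.\ Press, 1996.
\bibitem[LRS]{LRS} G.~Laumon, M.~Rapoport and U.~Stuhler, $\cD$-elliptic sheaves and the Langlands correspondence, Invent.\ Math.\ 113 (1993), 217--338.
\bibitem[MW1]{MW1} C.~M{\oe}glin and J.-L.~Waldspurger, Le spectre r\'esiduel de $\GL(n)$, Ann.\ Sci.\ ENS 22 (1989), 605--674.
\bibitem[MW2]{MW2} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Univ.\ Press, 1995.
\bibitem[Mu]{Mu} G.~A.~Mustafin, Nonarchimedean uniformization, Math.\ USSR Sb.\ 34 (1978), 187--214.
\bibitem[Se]{Se} J.-P.~Serre, Cohomologie des groupes discrets, Ann.\ of Math.\ Stud.\ 70 (1971), 77--169.
\bibitem[So]{So} C.~Soul\'e, Chevalley groups over polynomial rings, London Math.\ Soc.\ Lecture Note Ser.\ 36 (1979), 359--367.
\bibitem[Sp]{Sp} F.~Spitzer, A combinatorial lemma and its application to probability theory, Trans.\ AMS 82 (1956), 323--339.
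\bibitem[St]{St} U.~Stuhler, Eine Bemerkung zur Reduktionstheorie quadratischer Formen, Arch.\ Math.\ 27 (1976), 604--610.
\bibitem[UW]{UW} \"O.~\"Ulkem and F.-T.~Wei, Intersections of Hecke correspondences on the modular varieties of $\cD$-elliptic sheaves, arXiv:2501.15746.
\bibitem[Wa]{Wa} J.~W.~Walker, Canonical homeomorphisms of posets, European J.\ Combin.\ 9 (1988), 97--107.
\bibitem[WgY]{WgY} J.~T.-Y.~Wang and J.~Yu, On class number relations over function fields, J.\ Number Theory 69 (1998), 181--196.
\bibitem[WY]{WY} F.-T.~Wei and C.-F.~Yu, Mass formula of division algebras over global function fields, J.\ Number Theory 132 (2012), 1170--1184.
\bibitem[Weil]{Weil} A.~Weil, \emph{Adeles and Algebraic Groups}, Birkh\"auser, 1982.
\bibitem[Wh]{Wh} H.~Whitney, \emph{Geometric Integration Theory}, Princeton Univ.\ Press, 1957.
\bibitem[Yu]{Yu} J.-K.~Yu, A class number relation over function fields, J.\ Number Theory 54 (1995), 318--340.
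\end{thebibliography}

\end{document}
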